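\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\lExt}{\mathcal{E}xt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Sheaves of low rank on $\PP^3$ via Beilinson's spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schmidt's classification of the Chern characters of semistable sheaves of rank at most four on $\PP^3$. His bounds follow from one inequality for the Euler characteristic, valid in every rank and every characteristic. It is proved by taking first Chern classes along two rows of Beilinson's spectral sequence.
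\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Chern characters of semistable sheaves on $\PP^2$ have been known since the work of Dr\'ezet and Le Potier \cite{DLP85}. On $\PP^3$, Schmidt \cite{Sch21} determined them up to rank four by a long analysis of walls in tilt stability. This article gives a direct proof of his result, in which the upper bounds for all ranks are obtained at once.

Let $D(r,c)$ denote the largest value of $\ch_2$ on slope-semistable sheaves of rank $r>0$ and first Chern class $c$. After a twist we may assume that $-r<c\le 0$.

\begin{thm}[{\cite[Theorem 1.1]{Sch21}}]\label{thm:ch2}
For every $r>0$ we have $D(r,0)=0$. Furthermore,
\[
D(2,-1)=D(3,-1)=D(4,-3)=-\tfrac12,\quad D(3,-2)=0,\quad D(4,-2)=-1,\quad D(4,-1)=-\tfrac32 .
\]
\end{thm}

For $d\le D(r,c)$ with $d+\frac c2\in\Z$, let $E(r,c,d)$ denote the largest value of $\ch_3$ on $2$-Gieseker-semistable sheaves with $\ch_{\le2}=(r,c,d)$. This notion of stability is recalled in Section~\ref{sec:prep}.

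\begin{thm}[{\cite[Theorem 1.3]{Sch21}}]\label{thm:ch3}
We have $E(r,0,0)=0$ for all $r>0$, and
\[
E(2,0,-1)=E(4,0,-2)=0,\quad E(3,-1,-\tfrac12)=-\tfrac16,\quad E(3,0,-1)=-1,\quad E(4,0,-1)=-2 .
\]
The remaining values for $r\le4$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l||c|l|l}
(r,c)&\text{range}&E(r,c,d)&(r,c)&\text{range}&E(r,c,d)\\ \hline
(1,0)&d\le0&\frac12d^2-\frac12d&(3,0)&d\le-2&\frac12d^2+\frac12d\\
(2,-1)&d\le-\frac12&\frac12d^2-d+\frac5{24}&(4,-3)&d\le-\frac12&\frac12d^2-2d+\frac{11}8\\
(2,0)&d\le-2&\frac12d^2+\frac12d+1&(4,-2)&d\le-1&\frac12d^2-\frac12d+\frac23\\
(3,-2)&d\le0&\frac12d^2-\frac32d+\frac23&(4,-1)&d\le-\frac32&\frac12d^2-\frac7{24}\\
(3,-1)&d\le-\frac32&\frac12d^2+\frac{17}{24}&(4,0)&d\le-3&\frac12d^2+\frac32d+2
\end{array}
\]
Each of these values is attained by a Gieseker-semistable sheaf.
\end{thm}

We have corrected two misprints in the formulas of \cite[Theorem 1.3]{Sch21}. There $E(2,0,d)$ appears as $E(2,0,-d)$, and the constant $-\frac7{24}$ appears as $-\frac7{24}d$. The formula proved in \cite[Lemma 8.2]{Sch21} is the one above.

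Rank one is the classical bound for the genus of a space curve. Rank two is due to Hartshorne \cite{Har80} for reflexive sheaves and to Okonek and Spindler \cite{OS85} in general; see also \cite{Sch20}. Rank three goes back to Ein, Hartshorne and Vogelaar \cite{EHV82} and to Mir\'o-Roig \cite{MR87}. In rank four we know of no earlier proof other than that of \cite{Sch21}.

The list becomes a single formula when $\ch_3$ is replaced by the Euler characteristic. To a class $(r,c,d)$ with $-r<c\le0$ we attach the integers
\begin{equation}\label{eq:nsk}
n\coloneqq-d-\frac c2,\qquad s\coloneqq r+c,\qquad
k\coloneqq\begin{cases}0&\text{if }s=1,\\1&\text{if }s=2,3,\\2&\text{if }s\ge4.\end{cases}
\end{equation}
Throughout, $\binom m2$ is understood to be zero for all integers $m\le1$.

\begin{thm}\label{thm:chi}
Let $E$ be a $2$-Gieseker-semistable sheaf on $\PP^3$ of any rank $r>0$, with $\ch_{\le2}(E)=(r,c,d)$, $-r<c\le0$ and $(c,d)\ne(0,0)$. Then
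\[
\chi(E)\le\binom{n-1-k}{2}.
\]
\end{thm}

We will see that this is sharp for $r\le4$, and also for $r=5,6$ when $c=0$. Beyond the classification, \cite{Sch21} treats rank zero, extends the bounds to tilt-semistable complexes, and describes the moduli spaces of extremal sheaves. We do not reprove these further results.

\subsubsection*{Ingredients in the proof}

A row of Beilinson's spectral sequence is a complex whose terms are sums of copies of $\OO(-1)$, $\Omega^2(2)$, $\Omega(1)$ and $\OO$. These bundles have first Chern classes $-1,-2,-1,0$. The first Chern class of the $q$-th row is therefore, up to sign, a second difference of the function $l\mapsto h^q(E(l))$. Semistability dictates the sign of $c_1$ for each cohomology sheaf of the row. It follows that $h^1(E(l))$ is convex for $l\le-1$, and that $h^2(E(l))$ is strictly convex for $l\ge-2$ until it vanishes. Riemann--Roch controls the first differences, and summing them bounds $h^2(E)$. No wall-crossing, restriction theorem or Bogomolov-type inequality is needed.

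Bounding $c_3$ through such differences is the method of the \emph{spectrum}, developed by Hartshorne \cite{Har80} after Barth and Elencwajg, and extended by Okonek and Spindler \cite{OS84,OS85}; see \cite[Section 3.1]{AJO26} for a recent use in rank two. Strict convexity corresponds to connectedness of the spectrum. It is usually proved by restricting to a general plane or line, which requires control over the stability of the restriction. Closest to our argument are \cite[Appendix B]{ACM18} and \cite[Appendix A]{Coa21}, where Beilinson's theorem on $\PP^2$ is used to study spectra in rank three. The new step here is to run the argument on $\PP^3$ itself, where semistability is given.

Two further ideas come from \cite{Sch21}. One is to bound $\ch_2$ by playing a sheaf against its dual. The other is the shape of the extremal sheaves for $c<0$ and for $(c,d)=(0,-1)$. We check their stability directly.

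\subsubsection*{Plan of the paper}

Section~\ref{sec:prep} collects standard facts. Section~\ref{sec:convex} contains the two convexity lemmas, and Section~\ref{sec:bounds} derives the upper bounds. In Section~\ref{sec:examples} we construct extremal sheaves and deduce Theorems~\ref{thm:ch2} and~\ref{thm:ch3}.

\subsubsection*{Notation}

The ground field is algebraically closed, of any characteristic. Sheaves are coherent.
\begin{center}
\begin{tabular}{rl}
$T$, $\Omega$&the tangent and cotangent bundles of $\PP^3$\\
$h^i(E)$&the dimension of $H^i(E)$\\
$\ch_{\le2}(E)$&the triple $(\rk E,c_1(E),\ch_2(E))$\\
$\mu(E)$&the slope $c_1(E)/\rk E$\\
$n,s,k$&the integers \eqref{eq:nsk} attached to $\ch_{\le2}(E)=(r,c,d)$
\end{tabular}
\end{center}

\section{Stability and preparation}\label{sec:prep}

A torsion-free sheaf $E\neq0$ is \emph{slope-semistable} if $\mu(F)\le\mu(E)$ for all subsheaves $0\ne F\subset E$. It is \emph{$2$-Gieseker-semistable} if, in addition, $\mu(F)=\mu(E)$ implies $\ch_2(F)/\rk F\le\ch_2(E)/\rk E$. It is \emph{Gieseker-semistable} if, moreover, equality in both implies $\chi(F)/\rk F\le\chi(E)/\rk E$. In each case it suffices to test saturated subsheaves of smaller rank. Twisting preserves all three notions, and dualizing preserves the first. A general reference is \cite{HL10}.

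If $\ch(E)=(r,c,d,e)$, then Riemann--Roch reads
\[
\chi(E(l))=e+(l+2)d+\left(\tfrac12l^2+2l+\tfrac{11}6\right)c+\tfrac16(l+1)(l+2)(l+3)r .
\]
In particular,
\begin{equation}\label{eq:RR}
\chi(E(-2))-\chi(E(-1))=n,\qquad \chi(E(-1))-\chi(E)=n-s,\qquad \chi(E(-3))-\chi(E)=3n-r .
\end{equation}

Let $F$ be reflexive. Then $\lExt^1(F,\OO)$ has finite length and $\lExt^q(F,\OO)=0$ for $q\ge2$. Also, $F$ has depth at least two at all points of codimension at least two \cite[Proposition 1.1.10]{HL10}. Consequently $H^1(F(-j))=0$ for $j\gg0$, and
\begin{equation}\label{eq:depth}
\Hom(S,F)=\Ext^1(S,F)=0\quad\text{for every sheaf $S$ of dimension at most one.}
\end{equation}

\begin{lem}\label{lem:trivial}
A subsheaf $I\subset\OO^{\oplus N}$ has $c_1(I)\le0$. If $c_1(I)=0$, then the saturation of $I$ is $W\otimes\OO$ for a subspace $W\subset H^0(\OO^{\oplus N})$, and $\ch_2(I)\le0$.
\end{lem}

\begin{proof}
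Let $\bar I$ be the saturation, a reflexive sheaf of some rank $t$. A suitable coordinate projection $\bar I\to\OO^{\oplus t}$ is injective, so $c_1(I)\le c_1(\bar I)\le0$. If $c_1(I)=0$, this map is an isomorphism in codimension one, and hence an isomorphism. The resulting inclusion $\OO^{\oplus t}\to\OO^{\oplus N}$ is a constant matrix. Finally, $\bar I/I$ has dimension at most one, so $\ch_2(I)=-\ch_2(\bar I/I)\le0$.
\end{proof}

\begin{lem}\label{lem:hull}
Every torsion-free sheaf $E$ has finite colength in a torsion-free sheaf $E^+$ such that $H^1(E^+(-j))=0$ for $j\gg0$. We have $\ch_{\le2}(E^+)=\ch_{\le2}(E)$ and $\chi(E^+)\ge\chi(E)$. If $E$ is slope-semistable or $2$-Gieseker-semistable, then so is $E^+$.
\end{lem}

\begin{proof}
Let $E^+\subset E^{\vee\vee}$ be the preimage of the largest finite length subsheaf of $E^{\vee\vee}/E$. Then $S=E^{\vee\vee}/E^+$ is zero or pure of dimension one. For $j\gg0$ both $H^0(S(-j))$ and $H^1(E^{\vee\vee}(-j))$ vanish, and so does $H^1(E^+(-j))$. For the last claim, a subsheaf $F\subset E^+$ has the same $\ch_{\le2}$ as $F\cap E$.
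\end{proof}

\begin{thm}[Beilinson \cite{Bei78}; see {\cite[Proposition 8.28]{Huy06}}]\label{thm:beilinson}
For every sheaf $G$ on $\PP^3$ there is a spectral sequence
\[
\sE_1^{p,q}=H^q(G(p))\otimes\Omega^{-p}(-p),\qquad -3\le p\le0,\quad 0\le q\le3,
\]
with differentials $\partial_t\colon\sE_t^{p,q}\to\sE_t^{p+t,q-t+1}$, such that $\sE_\infty^{p,q}=0$ for $p+q\ne0$. There is a filtration $0=G_{-1}\subset G_0\subset\dots\subset G_3=G$ with $G_q/G_{q-1}\cong\sE_\infty^{-q,q}$.
\end{thm}

Here $\Omega^3(3)=\OO(-1)$ and $\Omega^2(2)=T(-2)$. The Euler sequence gives
\begin{equation}\label{eq:ch}
\ch_{\le2}(\OO(-1))=(1,-1,\tfrac12),\qquad\ch_{\le2}(\Omega^2(2))=(3,-2,0),\qquad\ch_{\le2}(\Omega(1))=(3,-1,-\tfrac12).
\end{equation}
By Bott's formula, $H^0(\Omega^j(j))=0$ for $j>0$, and $\chi(\Omega^j(j-i))=(-1)^j\delta_{ij}$ for $0\le i,j\le3$. In particular, the four bundles $\Omega^j(j)$ have linearly independent Hilbert polynomials.

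\section{Convexity of the intermediate cohomology}\label{sec:convex}

\begin{lem}\label{lem:H2}
Let $G$ be slope-semistable with $\mu(G)>0$, and put $b_j=h^2(G(-j))$. Then either $b_3-b_2>b_2-b_1$, or $b_0=b_1=b_2=b_3=0$.
\end{lem}

\begin{proof}
For $p\ge-3$ we have $H^3(G(p))=\Hom(G,\OO(-4-p))^\vee=0$, so the row $q=3$ of the spectral sequence vanishes. The row $q=2$ is a complex
\[
\OO(-1)^{\oplus b_3}\xrightarrow{\ \varphi\ }\Omega^2(2)^{\oplus b_2}\xrightarrow{\ \psi\ }\Omega(1)^{\oplus b_1}\longrightarrow\OO^{\oplus b_0}\longrightarrow0 .
\]
No higher differential enters or leaves the last two positions, and their total degree is positive. The complex is thus exact there, and $Z=\ker\psi$ is locally free. Put $K=\ker\varphi$ and $Q=Z/\im\varphi=\sE_2^{-2,2}$.

The map $\partial_2\colon Q\to\sE_2^{0,1}$ has kernel $\sE_\infty^{-2,2}$ and cokernel $\sE_\infty^{0,1}=0$. Since $\sE_\infty^{-3,3}=0$, we get an exact sequence
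\[
0\to Q'\to Q\to Q''\to0
\]
in which $Q'$ is a quotient of $G$, and $Q''$ is a quotient of $H^1(G)\otimes\OO$. Taking first Chern classes along the row gives
\[
b_3-2b_2+b_1=c_1(Q')+c_1(Q'')-c_1(K).
\]
We have $c_1(Q'')\ge0$ because $Q''$ is globally generated. We have $-c_1(K)\ge\rk K$ because $K\subset\OO(-1)^{\oplus b_3}$. Since $G$ is semistable of positive slope, $c_1(Q')\ge0$, with equality only if $Q'$ has dimension at most one. Hence $b_3-2b_2+b_1\ge0$.

Suppose that equality holds. Then $\dim Q'\le1$ and $K=0$, so there is a locally free resolution
\[
0\to\OO(-1)^{\oplus b_3}\to Z\to Q\to0 .
\]
By \eqref{eq:depth} it gives $\Hom(Q',Q)=0$. Thus $Q'=0$, and $Q$ is globally generated. The resolution also gives $H^0(Q)=0$, because $H^0(Z)\subset H^0(\Omega^2(2))^{\oplus b_2}=0$. Therefore $Q=0$ and the whole row is exact. By the linear independence of the Hilbert polynomials, all $b_j$ vanish.
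\end{proof}

\begin{lem}\label{lem:H1}
Let $G$ be slope-semistable with $\mu(G)\le0$ and $H^0(G)=0$, and put $a_j=h^1(G(-j))$. Then $a_1-a_2\ge a_2-a_3$. If both sides are equal to $\nu$, then $G$ has a subsheaf $B$ with
\[
\rk B\ge\nu+a_1-a_0,\qquad c_1(B)=0,\qquad\ch_2(B)\ge-\nu .
\]
\end{lem}

\begin{proof}
This time the row $q=0$ vanishes. The row $q=1$ is a complex
\[
0\longrightarrow\OO(-1)^{\oplus a_3}\longrightarrow\Omega^2(2)^{\oplus a_2}\longrightarrow\Omega(1)^{\oplus a_1}\longrightarrow\OO^{\oplus a_0}.
\]
No higher differential enters or leaves the first two positions, and their total degree is negative. The complex is thus exact there. Let $B=\sE_2^{-1,1}$ be its cohomology at $\Omega(1)^{\oplus a_1}$, and let $I\subset\OO^{\oplus a_0}$ be the image of the last map. By \eqref{eq:ch},
\begin{equation}\label{eq:row1}
\ch_{\le2}(B)+\ch_{\le2}(I)=\left(3a_1-3a_2+a_3,\ -a_1+2a_2-a_3,\ \tfrac12(a_3-a_1)\right).
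\end{equation}
Put $K=\sE_2^{-3,2}\subset H^2(G(-3))\otimes\OO(-1)$. The map $\partial_2\colon K\to B$ has kernel $\sE_\infty^{-3,2}=0$. Its cokernel $B/K=\sE_\infty^{-1,1}$ is a subsheaf of $G$, since $\sE_\infty^{0,0}=0$. In the equation
\[
-a_1+2a_2-a_3=c_1(K)+c_1(B/K)+c_1(I)
\]
we therefore have $c_1(K)\le-\rk K$, $c_1(B/K)\le0$ and $c_1(I)\le0$. This proves the inequality.

If equality holds, then $K=0$, so $B\subset G$, and $c_1(B)=c_1(I)=0$. The right-hand side of \eqref{eq:row1} becomes $(\nu+a_1,0,-\nu)$. We conclude because $\rk I\le a_0$, and $\ch_2(I)\le0$ by Lemma~\ref{lem:trivial}.
\end{proof}

\section{Bounds on the second and third Chern character}\label{sec:bounds}

\begin{prop}\label{prop:key}
Let $E$ be slope-semistable with $-r<c\le0$. Assume that $H^0(E)=0$ and that $H^1(E(-j))=0$ for $j\gg0$.
\begin{enumerate}
\item We have $n\ge0$ and $\chi(E)\le\binom{n-1}2$.
\item If $E$ is $2$-Gieseker-semistable, then $\chi(E)\le\binom{n-1-k}2$.
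\end{enumerate}
\end{prop}

\begin{proof}
Put
\[
a_j=h^1(E(-j)),\qquad\nu_j=a_j-a_{j+1},\qquad\rho_l=h^2(E(l-1))-h^2(E(l)).
\]
All three sequences vanish for large values of the index. Lemma~\ref{lem:H1}, applied to $E,E(-1),E(-2),\dots$, gives
\begin{equation}\label{eq:nu}
\nu_1\ge\nu_2\ge\dots\ge0,\qquad a_1=\nu_1+\nu_2+\cdots .
\end{equation}
Lemma~\ref{lem:H2}, applied to $E(l+2)$ for $l\ge-1$, says that either $\rho_l>\rho_{l+1}$ or $\rho_l=\rho_{l+1}=0$. So the sequence $\rho_{-1},\rho_0,\rho_1,\dots$ is non-negative, and it decreases strictly until it reaches zero.

For $-2\le l\le0$ we have $H^0(E(l))=0$ by assumption, and $H^3(E(l))=0$ by Serre duality and semistability. Hence
\begin{equation}\label{eq:sum}
\chi(E)\le h^2(E)=\rho_1+\rho_2+\dots\le\binom{\rho_0}2,
\end{equation}
and the first two identities in \eqref{eq:RR} become
\begin{equation}\label{eq:rho}
\rho_{-1}=n-\nu_1,\qquad\rho_0=n-s+a_1-a_0 .
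\end{equation}
In particular $n\ge0$. If $\rho_0=0$, then $\chi(E)\le0$ and we are done. So assume that $\rho_0>0$. Then
\begin{equation}\label{eq:drop}
\rho_0\le\rho_{-1}-1=n-1-\nu_1,
\end{equation}
which proves (i).

For (ii) it suffices, by \eqref{eq:sum}, to show that $\rho_0\le n-1-k$. If $\nu_1\ge k$, this follows from \eqref{eq:drop}. If $\nu_1=0$, then $a_1=0$ by \eqref{eq:nu}, and \eqref{eq:rho} gives $\rho_0\le n-s\le n-1-k$.

The claim can therefore only fail if $\nu_1=1$, $k=2$ and $\rho_0=n-2$. In that case $s\ge4$ and $n\ge3$, and \eqref{eq:rho} gives $a_1-a_0=s-2\ge2$. By \eqref{eq:nu} this forces $\nu_2=1$. Lemma~\ref{lem:H1} now provides a subsheaf $B\subset E$ with $\rk B\ge s-1>0$, $c_1(B)=0$ and $\ch_2(B)\ge-1$. Slope-semistability forces $c=0$, so that $s=r$ and $d=-n$. Then $2$-Gieseker-semistability yields
\[
-\frac1{r-1}\le\frac{\ch_2(B)}{\rk B}\le-\frac nr .
\]
This means $n\le\frac r{r-1}<2$, a contradiction.
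\end{proof}

\begin{lem}\label{lem:c0}
Let $E$ be slope-semistable with $\ch(E)=(r,0,d,e)$. Then $d\le0$. If $d=0$, then $e\le0$.
\end{lem}

\begin{proof}
We use induction on $r$. By Lemma~\ref{lem:hull} we may replace $E$ by $E^+$. If $H^0(E)=0$, then Proposition~\ref{prop:key}(i) gives $d=-n\le0$, and for $d=0$ it gives $e+r=\chi(E)\le0$. Otherwise $E$ contains $\OO$. The saturation of $\OO$ has $c_1=0$, so it equals $\OO$ by \eqref{eq:depth}. Thus $E/\OO$ is zero or slope-semistable, and its Chern character is $(r-1,0,d,e)$.
\end{proof}

\begin{lem}\label{lem:cneg}
Let $E$ be slope-semistable with $-r<c<0$. Then $n\ge\min\{3,\frac r3\}$. In particular $n\ge1$, and $n\ge2$ if $r\ge4$.
\end{lem}

\begin{proof}
Passing to $E^{\vee\vee}$ does not increase $n$, so we may assume that $E$ is reflexive. Suppose that $n\le2$. The sheaf $E^\vee(-1)$ is reflexive and slope-semistable with $\ch_{\le2}=(r,-c-r,d+c+\frac r2)$. It has slope in $(-1,0)$ and the same value of $n$ as $E$. Proposition~\ref{prop:key}(i) applies to both sheaves and gives $\chi(E)\le0$ and $\chi(E^\vee(-1))\le0$. By Serre duality,
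\[
\chi(E^\vee(-1))-\operatorname{length}\lExt^1(E,\OO)=\sum_i(-1)^i\dim\Ext^i(E,\OO(-1))=-\chi(E(-3)).
\]
Hence $\chi(E(-3))\ge0\ge\chi(E)$, and \eqref{eq:RR} gives $3n\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
By Lemma~\ref{lem:hull} we may replace $E$ by $E^+$. By Lemma~\ref{lem:c0}, either $c<0$, or $c=0$ and $d<0$. In both cases a subsheaf $\OO\subset E$ would violate $2$-Gieseker-semistability. So $H^0(E)=0$, and Proposition~\ref{prop:key}(ii) applies.
\end{proof}

\section{Extremal sheaves and the classification}\label{sec:examples}

\subsection{Constructions}

\begin{prop}\label{prop:ex0}
Let $1\le r\le6$, $c=0$ and $n\ge1$. There is a Gieseker-semistable sheaf $E$ with these invariants and $\chi(E)=\binom{n-1-k}2$.
\end{prop}

\begin{proof}
Let $C\subset\PP^3$ be a smooth plane curve of degree $n$. We first find a globally generated line bundle $L$ on $C$ with $h^0(L)=r$ and $h^1(L)=\binom{n-1-k}2$. If $n\le2$, then $C\cong\PP^1$ and we take $L$ of degree $r-1$.

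If $n\ge3$, let $L=\OO_C(k)(-Y)$, where $Y$ is an effective divisor of degree $\binom{k+2}2-r$. This degree lies between $0$ and $k$. Since $k<n$, the sections of $\OO_C(k)$ are the ternary forms of degree $k$. Any subscheme of length at most $k+1$ imposes independent conditions on these forms. Applying this to $Y$ and to $Y+P$ for $P\in C$, we see that $L$ is globally generated, that $h^0(L)=r$, and that
\[
h^1(L)=h^1(\OO_C(k))=h^0(\OO_C(n-3-k))=\binom{n-1-k}2 .
\]

Now define $E$ by the exact sequence
\[
0\to E\to H^0(L)\otimes\OO\to L\to0 .
\]
Then $\ch_{\le2}(E)=(r,0,-n)$ and $\chi(E)=h^1(L)$. Let $E'\subset E$ have rank $0<t<r$. By Lemma~\ref{lem:trivial}, either $c_1(E')<0$, or $E'\subset W\otimes\OO$ for a $t$-dimensional subspace $W\subset H^0(L)$, with quotient of dimension at most one. In the second case this quotient surjects onto a non-zero subsheaf of $L$. Hence $\ch_2(E')/t\le-n/t<-n/r$.
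\end{proof}

\begin{prop}\label{prop:exneg}
Let $r\le4$ and $-r<c<0$. Let $n\ge1$, and assume $n\ge2$ if $r=4$. There is a Gieseker-semistable sheaf $E$ with these invariants and $\chi(E)=\binom{n-1-k}2$.
\end{prop}

\begin{proof}
Let $R$ be the cokernel of a map $\OO(-2)\to\OO(-1)^{\oplus3}$ given by three independent linear forms. It has projective dimension one and is locally free outside a point, so it is reflexive. It is slope-stable because $H^0(R)=0$. Likewise $\Omega$, and hence $T$, is slope-stable because $H^0(\Omega(1))=H^0(\Omega^2(2))=0$. Each of $R$, $T(-2)$ and $\Omega(1)$ has $n=1$ and $\chi=0$. In particular, $\Omega(1)$ settles the case $(r,c,n)=(3,-1,1)$.

In all other cases we take an extension
\[
0\to F\to E\to\II_C\to0,
\]
where $C$ is a plane curve of degree $m\ge1$, and $F$ and $m$ are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
(r,c)&(r,1-r)&(3,-1)&(4,-1)&(4,-2)\\ \hline
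F&\OO(-1)^{\oplus(r-1)}&R&\Omega(1)&T(-2)\\
m&n&n-1&n-1&n-1
\end{array}
\]
In every column $m=n-k$. So $E$ has the required $\ch_{\le2}$, and $\chi(E)=\chi(\II_C)=\binom{m-1}2=\binom{n-1-k}2$.

By the Koszul resolution of $\II_C$, the group $\Ext^1(\II_C,F)$ contains the cokernel of the map
\[
H^0(F(1))\oplus H^0(F(m))\to H^0(F(m+1))
\]
given by the two equations of $C$. The image consists of sections vanishing on $C$, while $F(m+1)$ is globally generated. So we can choose a non-zero extension class $\xi$. With $\OO(-1)$ in place of $F$, the cokernel has dimension $\binom{m+2}2-1$. In the first column this is at least $r-1$, and there we choose $\xi$ with linearly independent components.

Let $E'\subset E$ be saturated with $0<\rk E'<r$. Put $F'=E'\cap F$, and let $I'\subset\II_C$ be the image of $E'$. We use the following observation.
\begin{itemize}
\item[$(*)$] If $I'\ne0$, $c_1(I')=0$ and $F/F'$ is reflexive, then $\xi$ maps to zero in $\Ext^1(\II_C,F/F')$.
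\end{itemize}
Indeed, $E'/F'\cong I'$ splits the induced extension over $I'$, and the restriction map $\Ext^1(\II_C,F/F')\to\Ext^1(I',F/F')$ is injective by \eqref{eq:depth}.

Consider the first column, and suppose that $\mu(E')\ge\mu(E)$. Then $c_1(F'(1))+c_1(I'(1))=c_1(E'(1))>0$. Since $c_1(F'(1))\le0$ and $c_1(I'(1))\le1$, we get $I'\ne0$ and $c_1(I')=c_1(F'(1))=0$. By Lemma~\ref{lem:trivial}, the saturated subsheaf $F'\subset F$ is of the form $W\otimes\OO(-1)$, and $\dim W=\rk E'-1<r-1$. Now $(*)$ gives a linear relation among the components of $\xi$, a contradiction. So $E$ is slope-stable.

In the other columns we always have $c_1(E')\le-1$. This follows from the stability of $F$ if $F'\ne0$, and from $(*)$ if $F'=0$. Thus $E$ is slope-stable when $c=-1$.

Finally, let $(r,c)=(4,-2)$ and suppose that $\mu(E')\ge-\frac12$. Then $c_1(E')=-1$ and $\rk E'\ge2$. Subsheaves of $T(-2)$ of rank at least two have $c_1\le-2$. Hence $F'$ and $I'$ both have rank one, $(F')^{\vee\vee}\cong\OO(-1)$ and $c_1(I')=0$. It follows that $\mu(E')=\mu(E)$ and
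\[
\frac{\ch_2(E')}2\le\frac12\left(\frac12-m\right)\le-\frac m4=\frac{\ch_2(E)}4 .
\]
If equality holds throughout, then $m=1$, and $F'$ and $I'$ have finite colength in $\OO(-1)$ and $\II_C$. In that case $\chi(E')\le0=\chi(E)$. So $E$ is Gieseker-semistable.
\end{proof}

\subsection{Results}

\begin{proof}[Proof of Theorem~\ref{thm:ch2}]
Since $d=-n-\frac c2$, we need the least value of $n$ on slope-semistable sheaves. For $c=0$ it is $0$, by Lemma~\ref{lem:c0} and the example $\OO^{\oplus r}$. For $-r<c<0$ it is $1$ if $r\le3$ and $2$ if $r=4$, by Lemma~\ref{lem:cneg} and Proposition~\ref{prop:exneg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ch3}]
Lemma~\ref{lem:c0} and the example $\OO^{\oplus r}$ give $E(r,0,0)=0$. In all other cases the bound of Theorem~\ref{thm:chi} is attained by a Gieseker-semistable sheaf, by Propositions~\ref{prop:ex0} and~\ref{prop:exneg}. Riemann--Roch turns this into
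\begin{equation}\label{eq:final}
E(r,c,d)=\binom{n-1-k}2-2d-\frac{11}6c-r .
\end{equation}
The classes with $n\le k$ are $(2,0,-1)$, $(4,0,-2)$, $(3,-1,-\frac12)$, $(3,0,-1)$ and $(4,0,-1)$. For them the binomial coefficient is zero, and we get $0$, $0$, $-\frac16$, $-1$ and $-2$. For $n>k$ the binomial coefficient equals $\frac12(d+\frac c2+k+1)(d+\frac c2+k+2)$, and \eqref{eq:final} becomes
\[
E(r,c,d)=\frac12d^2+\frac{c+2k-1}2\,d+\frac{(c+2k+2)(c+2k+4)}8-\frac{11}6c-r .
\]
Here $k=0$ for $(r,c)=(1,0),(2,-1),(3,-2),(4,-3)$, while $k=2$ for $(4,0)$, and $k=1$ for the other five pairs. These are the entries of the table.
\end{proof}

\begin{rmk}
The kernel of a surjection $E\to\OO_P$ onto the structure sheaf of a point is $2$-Gieseker-semistable if $E$ is. Hence, for $r\le4$ and $-r<c\le0$, the Chern characters of $2$-Gieseker-semistable sheaves are exactly the $(r,c,d,e)$ for which $D(r,c)-d$ and $E(r,c,d)-e$ are non-negative integers.
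\end{rmk}

\begin{rmk}
Theorem~\ref{thm:chi} and Proposition~\ref{prop:ex0} also apply in ranks five and six. They give
\[
E(r,0,d)=\binom{-d-3}2-2d-r\qquad\text{for $r\in\{5,6\}$ and $d\le-1$.}
\]
\end{rmk}

\end{document}
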